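\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\lam}{\lambda}
\newcommand{\ten}{\otimes}
\newcommand{\x}{\times}

\begin{document}

\title[Horn's problem and trivial monodromy]
{On Horn's problem and Fuchsian systems with trivial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Klyachko \cite{Kl} and A.~Knutson and T.~Tao \cite{KT} proved that a
tensor product of irreducible representations of $GL(d,\CC)$ has a non-zero
invariant if and only if the highest weights are the spectra of Hermitian
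matrices $A_1,\dots,A_m$ with sum zero. This criterion does not say what
the integrality of the spectra means for the matrices themselves.

We prove that the matrices can always be chosen so that all solutions of
the system $y'=\sum_i A_i\,y/(z-x_i)$ are rational functions, for any
prescribed distinct poles $x_i$. The proof computes an intersection number,
which turns out to be, up to sign, the Euler characteristic of the space of
solutions of Horn's problem. It also yields the saturation theorem in a
sharper form, with the invariant given by one explicit determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The combinatorics}
Let $d$ and $m$ be positive integers, and let $\Lambda_d$ be the set of
non-increasing sequences of $d$ integers. An element $\mu\in\Lambda_d$ will
play three roles. It is the highest weight of an irreducible representation
$V(\mu)$ of $GL(d,\CC)$. It is the spectrum of a Hermitian matrix. Finally,
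it is the type of a filtration: we let $\calX_\mu$ be the variety of
decreasing filtrations $F=(F^p)_{p\in\ZZ}$ of $\CC^d$ for which
$\dim F^p/F^{p+1}$ is the multiplicity of $p$ in $\mu$.

A Hermitian matrix $B$ with spectrum $\mu$ defines a point
$F(B)\in\calX_\mu$ by
$$
F^p(B)=\bigoplus_{q\geq p}\ker(B-q),
$$
and this identifies the set of such matrices with $\calX_\mu$.

The $\calX_\mu$ are the partial flag varieties whose cotangent bundles
appear in Ginzburg's lagrangian construction of representations
(cf.\ \cite{Gi}, \cite{BG}). There the weight spaces come from the fibers of
the moment map of one cotangent bundle. Here we shall use a product of
several of them, and obtain invariants in tensor products from
intersections with the zero section.

\subsection{The space $Z$}\label{SS:Z}
Fix $\lam=(\lam_1,\dots,\lam_m)\in\Lambda_d^m$ and set
$$
Z=\{A=(A_1,\dots,A_m)\mid A_i\text{ is Hermitian with spectrum }\lam_i,\
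\textstyle\sum_i A_i=0\}.
$$
Horn's problem asks when $Z$ is non-empty. We assume, as we must, that the
sum of all entries of all the $\lam_i$ is zero. We regard $Z$ as a subset of
$\calX=\calX_{\lam_1}\x\dots\x\calX_{\lam_m}$ via
$A\mapsto F(A)=(F(A_1),\dots,F(A_m))$.

For $F\in\calX$ and a subspace $U\subset\CC^d$ put
$$
\deg_F U=\sum_{i=1}^m\sum_{p\in\ZZ}p\,
\dim\bigl((U\cap F_i^p)/(U\cap F_i^{p+1})\bigr).
$$
Thus $\deg_F\CC^d=0$. One calls $F$ \emph{semistable} (resp.\
\emph{stable}) if $\deg_FU\leq0$ (resp.\ $<0$) for all $U\neq0,\CC^d$.

We shall use the following standard consequences of the Kempf--Ness theorem
(cf.\ \cite{Ki}, \cite{Kl}, \cite{Kn}). First, $Z\neq\emptyset$ if and only
if $V(N\lam_1)\ten\dots\ten V(N\lam_m)$ has a non-zero invariant for some
$N\geq1$. Second, call $\lam$ \emph{generic} if $Z\neq\emptyset$ and no
$A\in Z$ has a common invariant subspace other than $0$ and $\CC^d$. For
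generic $\lam$ all semistable points are stable, $PGL(d,\CC)$ acts freely on
the set $\calX^s$ of stable points, and
$$
X=\calX^s/PGL(d,\CC)
$$
is a smooth connected projective variety of dimension
$$
n=\dim\calX-d^2+1.
$$
Moreover, $Z$ is then a compact submanifold of $\calX^s$, and $Z/U(d)\to X$
is a diffeomorphism.

\subsection{The main result}
Fix distinct points $x_1,\dots,x_m\in\CC$. To $A\in Z$ we attach the Fuchsian
system
\begin{equation}\label{E:system}
\frac{dy}{dz}=\sum_{i=1}^m\frac{A_i}{z-x_i}\,y .
\end{equation}
It is non-singular at $\infty$. Its monodromy is trivial if and only if all
its solutions are rational functions of $z$.

\begin{Thm}\label{T:main}
Let $\lam\in\Lambda_d^m$ and assume that $Z\neq\emptyset$. Then for every
choice of distinct points $x_1,\dots,x_m$ there exists $A\in Z$ for which the
system \eqref{E:system} has trivial monodromy.
\end{Thm}

One can also count such $A$. Let $\lam$ be generic and let
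$u:Z\to GL(d,\CC)^m$ be the map given by the monodromy matrices, with base
point $\infty$. Call a point of $u^{-1}(1)$ \emph{non-degenerate} if the
kernel of the differential of $u$ at this point is the tangent space to its
$U(d)$-orbit.

\begin{Thm}\label{T:count}
Let $\lam$ be generic and assume that all points of $u^{-1}(1)$ are
non-degenerate. Then $u^{-1}(1)$ consists of finitely many $U(d)$-orbits.
Their number is at least the Euler characteristic $\chi(X)$, and is
congruent to it modulo $2$.
\end{Thm}

Let us now turn to representations. Let $\mu_1,\dots,\mu_m\in\Lambda_d$ be
partitions with $\sum|\mu_i|=dk$, where $k$ is a positive integer. For
$F\in\prod\calX_{\mu_i}$ consider the Hermite interpolation map
\begin{equation}\label{E:rho}
\begin{aligned}
\rho_x(F):\ (\CC^d)^*\ten\CC[z]_{<k}&\longrightarrow
\bigoplus_{i=1}^m\bigoplus_{p\geq1}(F_i^p)^*,\\
f&\longmapsto\Bigl(\frac{f^{(p-1)}(x_i)}{(p-1)!}\Big|_{F_i^p}\Bigr)_{i,p}.
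\end{aligned}
\end{equation}
Both sides have dimension $dk$. By the Borel--Weil theorem, the space of
sections of $\bigotimes_{p\geq1}\det(F^p)^*$ over $\calX_{\mu_i}$ is
$V(\mu_i)^*$. Hence $\tau_x=\det\rho_x$ is an $SL(d,\CC)$-invariant linear
form on $V(\mu_1)\ten\dots\ten V(\mu_m)$.

\begin{Cor}\label{C:sat}
Assume that $V(N\mu_1)\ten\dots\ten V(N\mu_m)$ has a non-zero
$SL(d,\CC)$-invariant for some $N\geq1$. Then $\tau_x\neq0$ for every
$m$-tuple $x$ of distinct points. The line $\CC\tau_x$ depends only on the
class of $x$ modulo M\"obius transformations.
\end{Cor}

In particular there is an invariant for $N=1$, which is the saturation
theorem of \cite{KT}. We do not use that theorem anywhere. For $m=3$ the
corollary provides a distinguished line in every non-zero
Littlewood--Richardson multiplicity space.

Since the points $x_i$ are arbitrary, we may place them symmetrically. For a
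partition $\nu$ set $b(\nu)=\sum_j\binom{\nu_j}{2}$.

\begin{Cor}\label{C:cyc}
Let $\mu,\nu$ be partitions such that $V(\nu)$ occurs in $V(\mu)^{\ten m}$.
Then
$$
(-1)^{(m-1)|\mu|}\exp\bigl(2\pi\sqrt{-1}\,b(\nu)/m\bigr)
$$
is an eigenvalue of the $m$-cycle on
$\on{Hom}_{GL(d)}(V(\mu)^{\ten m},V(\nu))$. In particular, a constituent
$V(\nu)$ of $V(\mu)\ten V(\mu)$ occurs in $S^2V(\mu)$ if $|\mu|+b(\nu)$ is
even, and in $\Lambda^2V(\mu)$ if it is odd.
\end{Cor}

\noindent{\bf Remark.}\quad
Other proofs of saturation are given in \cite{DW}, \cite{Be} and \cite{KLM}.
The form $\tau_x$ is a determinantal semi-invariant of the kind used in
\cite{DW}. There the auxiliary quiver representation is generic, whereas
here it is the specific one given by the jets of polynomials at the $x_i$.

Tensor invariants are known to be related to \emph{scalar} Fuchsian
equations with trivial monodromy, whose exponents are the highest weights
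shifted by the half-sum of positive roots (cf.\ \cite{EH}, \cite{MTV}). A
different monodromy map was used by P.~Boalch \cite{Bo} to compare Horn's
problem with its analogue for singular values. We do not know an earlier
result on trivial monodromy with Hermitian residues.

Our proof borrows two ideas. One is the description of the diagonal of a
moduli space by a Chern class, due to G.~Ellingsrud and S.~Str{\o}mme
\cite{ES} (cf.\ \cite{KW} for quivers). The other is the use of a three-term
complex for the same purpose on a symplectic moduli space, due to H.~Nakajima
\cite{Na} and E.~Markman \cite{Ma}. We apply such a complex to two different
families, one of which is transcendental.

\medskip
\noindent{\bf Remark.}\quad
The proof uses the linear structure of the space of matrices, and we have
not been able to extend it to other groups. In particular, it does not
settle the saturation conjecture for simply laced groups (cf.\ \cite{KM}),
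whose type $D$ case is proved in \cite{OA}.

\section{Proof of Theorems \ref{T:main} and \ref{T:count}}

\subsection{Digression on Levelt's filtration}\label{SS:levelt}
We recall the local theory of \eqref{E:system} (cf.\ \cite{Le}), keeping
track of the dependence on $A$.

Fix $i$, put $t=z-x_i$, and write the system as
$t\,y'=(A_i+\sum_{k\geq1}B_kt^k)\,y$. We look for a fundamental solution
$P(t)\,t^{A_i}t^{R}$, where
$$
P(t)=1+\sum_{k\geq1}P_kt^k,\qquad R=\sum_{k\geq1}R_k,\qquad [A_i,R_k]=kR_k .
$$
This amounts to the recursion
$$
(k-\on{ad}A_i)P_k+R_k=B_k+\sum_{0<j<k}(B_jP_{k-j}-P_{k-j}R_j).
$$
Since $\on{ad}A_i$ is semisimple, there is a unique solution with
$P_k\in\on{im}(k-\on{ad}A_i)$. It is holomorphic in $A_1,\dots,A_m$ when these
vary in their complex conjugacy classes, and it commutes with simultaneous
conjugation. For large $k$ we have $R_k=0$ and
$\|(k-\on{ad}A_i)^{-1}\|\leq 2/k$. So the usual majorant argument shows that
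$P$ converges near $t=0$, locally uniformly in $A$. Note that
$R\,F^p(A_i)\subset F^{p+1}(A_i)$. We write $P^{(i)}$ and $R^{(i)}$ to indicate
the point $x_i$.

Let $Y(z)$ be the fundamental solution with $Y(\infty)=1$. Join $\infty$ to
the points $x_i$ by simple arcs meeting only at $\infty$, and fix a branch of
$\log t$ on each. Along the $i$-th arc we have
\begin{equation}\label{E:local}
Y=P^{(i)}(t)\,t^{A_i}\,t^{R^{(i)}}C_i,\qquad C_i\in GL(d,\CC).
\end{equation}
The loop around $x_i$ takes $Y$ to $Yu_i$, where
$$
u_i=C_i^{-1}\exp\bigl(2\pi\sqrt{-1}\,R^{(i)}\bigr)C_i .
$$
We choose the arcs to leave $\infty$ in such an order that $u_1\cdots u_m=1$.
The maps $C_i,u_i:Z\to GL(d,\CC)$ are smooth and commute with conjugation by
$U(d)$. Define $G=G(A)\in\calX$ by
\begin{equation}\label{E:G}
G_i^p=C_i^{-1}F^p(A_i).
\end{equation}

\begin{Lem}\label{L:fuchs}
For every $A\in Z$ the following hold.
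\begin{enumerate}
\item[(a)] $(u_i-1)G_i^p\subset G_i^{p+1}$ for all $i$ and $p$.
\item[(b)] $u_1\cdots u_m=1$.
\item[(c)] $\deg_GU\leq0$ for every subspace $U$ invariant under all the
$u_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Only (c), which is Fuchs' inequality, needs proof. Let $r=\dim U$ and
$0\neq\omega\in\Lambda^rU$. The $u_i$ are unipotent, so they fix $\omega$.
Hence $(\Lambda^rY)\omega$ is single-valued, and it is holomorphic away from
the $x_i$, including at $\infty$.

By \eqref{E:local}, for $w\in G_i^p$ the solution $Yw$ is $O(|t|^p)$ at $x_i$,
up to a power of $\log t$. Take a basis of $U$ adapted to $G_i$. We see that
$(\Lambda^rY)\omega$ is meromorphic at $x_i$, and that its order there is at
least the $i$-th summand of $\deg_GU$. Any non-zero coordinate of
$(\Lambda^rY)\omega$ is thus a rational function with no poles on $\PP^1$
outside the $x_i$. The sum of its orders at the $x_i$ is therefore at most
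$0$.
\end{proof}

Condition (a) says that $(G_i,u_i-1)$ is a point of Ginzburg's variety
$T^*\calX_{\lam_i}$. So monodromy defines a map $Z\to T^*\calX$, and we have
to show that its image meets the zero section.

\subsection{A reformulation}
Suppose that $Z\neq\emptyset$ and that $\lam$ is not generic. Then some
$A\in Z$ is an orthogonal direct sum of two smaller tuples, each with integer
spectra and sum zero. By induction on $d$, each summand can be replaced by a
Hermitian tuple with the same spectra, sum zero and trivial monodromy. The
direct sum of these is as required in Theorem~\ref{T:main}.

We may therefore assume that $\lam$ is generic (this includes the case
$d=1$). Both theorems then follow from the next one, in which differential
equations no longer appear.

\begin{Thm}\label{T:reform}
Let $\lam$ be generic. Let $C_i,u_i:Z\to GL(d,\CC)$ be any smooth maps
commuting with conjugation by $U(d)$, and define $G$ by \eqref{E:G}. Assume
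that conditions {\upshape(a), (b), (c)} of Lemma~\ref{L:fuchs} hold at every
point of $Z$. Then $u=(u_1,\dots,u_m)$ takes the value $1$. If all points of
$u^{-1}(1)$ are non-degenerate, then $u^{-1}(1)/U(d)$ is finite, and one can
attach signs $\pm1$ to its elements so that their sum is $\chi(X)$.
\end{Thm}

The proof takes up the remainder of this section.

\subsection{Filtered maps}
Let $V$ and $W$ be two copies of $\CC^d$, and let $H=\on{Hom}(V,W)$. For
$(G,F)\in\calX\x\calX$ we view the $F_i$ as filtrations of $V$ and the $G_i$
as filtrations of $W$. Set
\begin{align*}
H_i&=\{h\in H\mid hF_i^p\subset G_i^p\text{ for all }p\},\\
H_i^+&=\{h\in H\mid hF_i^p\subset G_i^{p+1}\text{ for all }p\}.
\end{align*}
Under the trace pairing,
\begin{equation}\label{E:perp}
(H_i^+)^\perp=\{g\in\on{Hom}(W,V)\mid gG_i^p\subset F_i^p\text{ for all }p\}.
\end{equation}
For $F=G$ this is the orthogonality behind the Fourier transform argument of
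\cite{BG}. We call a map between $V$ and $W$ \emph{filtered} if it preserves
all $m$ filtrations.

\begin{Lem}\label{L:schur}
Let $F$ be stable, and let $G,u_1,\dots,u_m$ satisfy condition {\upshape(c)}.
Suppose that there is either a non-zero filtered map $h:V\to W$ with $u_ih=h$
for all $i$, or a non-zero filtered map $g:W\to V$ with $gu_i=g$ for all $i$.
Then this map is bijective and identifies $F$ with $G$, and all the $u_i$ are
equal to $1$.
\end{Lem}

\begin{proof}
The filtrations $hF_i$ of $\on{im}h$ have total degree $-\deg_F\ker h$, and
they are contained in the filtrations induced by the $G_i$. Since $\on{im}h$
is invariant, we get
$$
-\deg_F\ker h\leq\deg_G\on{im}h\leq0 .
$$
As $F$ is stable and $h\neq0$, this forces $\ker h=0$. Similarly, $\ker g$ is
invariant, so $0\leq-\deg_G\ker g\leq\deg_F\on{im}g$, which forces
$\on{im}g=V$. In both cases the map is bijective, whence $u_i=1$. It
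identifies $F$ with $G$ because $\dim F_i^p=\dim G_i^p$.
\end{proof}

\subsection{A Chern number}
All cohomology is taken with rational coefficients. The group
$SL(d,\CC)\x SL(d,\CC)$ acts on $\calX^s\x\calX^s$, and its subgroup
$SU(d)\x SU(d)$ acts on $Z\x Z$. In both cases all stabilizers are equal to
the center, which is finite, and the quotient is $X\x X$. So the Chern classes
of equivariant vector bundles on either space belong to $H^*(X\x X)$,
compatibly with restriction to $Z\x Z$. We let the first factor of the group
act on $W$ and the second on $V$. Then $H$, $H_i$ and $H_i^+$ are equivariant
bundles on $\calX^s\x\calX^s$.

We shall use one standard formula. Let $E_0,E_1$ be bundles of ranks
$r_0,r_1$, let $\pi$ be the projection from the bundle of lines $\PP(E_0)$,
and let $\xi=c_1(\calO(1))$. Since $\pi_*(\xi^{r_0-1+l})=c_l(-E_0)$, the Euler
class of $E_1(1)=\pi^*E_1\ten\calO(1)$ satisfies
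\begin{equation}\label{E:porteous}
\pi_*\bigl(\xi^j\,e(E_1(1))\bigr)=c_{r_1-r_0+1+j}(E_1-E_0),\qquad j\geq0.
\end{equation}
A map $\varphi:E_0\to E_1$ defines a section of $E_1(1)$, whose zeros are the
lines contained in $\ker\varphi$.

Consider the virtual bundles
$$
\calE=\sum_iH/H_i-H,\qquad \calE^+=\sum_iH_i^+-H .
$$
Each of them has rank $\dim\calX-d^2=n-1$.

\begin{Lem}\label{L:chern}
We have $\chi(X)>0$ and
$$
\int_{X\x X}c_{2n}(\calE+\calE^+)=(-1)^n\chi(X).
$$
\end{Lem}

\begin{proof}
Apply \eqref{E:porteous} to the natural map $H\to\bigoplus_iH/H_i$. By
Lemma~\ref{L:schur} with $u_i=1$, the corresponding section on $\PP(H)$
vanishes exactly on
$$
D=\{(G,F,[h])\mid h\text{ is invertible and }hF=G\}.
$$
It is transversal to the zero section. Indeed, its derivative along $G$ is,
up to sign, the isomorphism $T_G\calX\to\bigoplus_iH/H_i$ induced by
$y\mapsto yh$ for $y\in\on{End}W$.

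Since $PGL(d,\CC)$ acts freely on $\calX^s$, the projection maps $D$
isomorphically onto the preimage of the diagonal $\Delta\subset X\x X$. Also,
$\det h$ is an invariant section of $\calO(d)$ with no zeros on $D$, so
$\xi|_D=0$. Hence \eqref{E:porteous} gives
\begin{equation}\label{E:diag}
c_n(\calE)=[\Delta],\qquad c_j(\calE)=0\quad\text{for }j>n.
\end{equation}
By \eqref{E:perp}, $\calE^+$ is dual to the pull-back of $\calE$ under the
interchange of the two factors. So $c_n(\calE^+)=(-1)^n[\Delta]$, and
$c_j(\calE^+)=0$ for $j>n$. Therefore
$$
c_{2n}(\calE+\calE^+)=c_n(\calE)\,c_n(\calE^+)=(-1)^n[\Delta]^2,
$$
and the integral of $[\Delta]^2$ is $\chi(X)$.

Finally, $H$ and $H/H_i$ are successive extensions of bundles of the form
$\on{Hom}(F_i^p/F_i^{p+1},G_i^q/G_i^{q+1})$. So \eqref{E:diag} shows that
$[\Delta]\in H^{\mathrm{even}}(X)\ten H^{\mathrm{even}}(X)$. As a
correspondence, $[\Delta]$ acts on $H^*(X)$ by the identity. Thus $X$ has no
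odd cohomology, and $\chi(X)>0$.
\end{proof}

\subsection{A three-term complex}
We now work over $Z\x Z$. At a point $(A,B)$ we equip $V$ with the filtrations
$F=F(B)$, and we equip $W$ with the filtrations $G=G(A)$ and the operators
$u_i=u_i(A)$. Note that $F$ is stable, but $G$ need not be.

From now on $H_i$ and $H_i^+$ are formed with respect to this pair $(G,F)$.
The map $h\mapsto C_ih$ identifies them, as equivariant bundles, with the
restrictions to $Z\x Z$ of the bundles used in Lemma~\ref{L:chern}. It does
the same for $H/H_i$.

By condition (a) we have $(u_i-1)H_i\subset H_i^+$, so we can define
$$
M_i=(H\oplus H_i^+)\big/\{(h,\,-(u_i-1)h)\mid h\in H_i\},\qquad
M=\bigoplus_iM_i .
$$
There are exact sequences of equivariant bundles
$$
0\to H_i^+\to M_i\to H/H_i\to0 .
$$
Hence $M-2H$ has rank $2n-2$, and it has the same Chern classes as
$\calE+\calE^+$.

Define maps $H\xrightarrow{\ \alpha\ }M\xrightarrow{\ \beta\ }H$ by
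$$
\alpha(h)=(h,0)_i,\qquad
\beta\bigl((y_i,v_i)_i\bigr)=\sum_{i=1}^mu_1\cdots u_{i-1}
\bigl((u_i-1)y_i+v_i\bigr).
$$
The sum $\beta\alpha(h)$ telescopes to $(u_1\cdots u_m-1)h$. So
$\beta\alpha=0$ by condition (b).

\begin{Lem}\label{L:coh}
At every point of $Z\x Z$:
\begin{enumerate}
\item $\ker\alpha$ is the space of filtered maps $h:V\to W$ with $u_ih=h$ for
all $i$;
\item the annihilator of $\on{im}\beta$ is the space of filtered maps
$g:W\to V$ with $gu_i=g$ for all $i$.
\end{enumerate}
\end{Lem}

\begin{proof}
The class of $(h,0)$ in $M_i$ vanishes if and only if $h\in H_i$ and
$(u_i-1)h=0$. This proves (1).

A map $g$ annihilates the terms of $\beta$ involving the $y_i$ if and only if
$gu_1\cdots u_i=gu_1\cdots u_{i-1}$ for all $i$. By induction on $i$, this
means that $gu_i=g$ for all $i$. The remaining condition is then that $g$
annihilate every $H_i^+$. By \eqref{E:perp}, it says that $g$ is filtered.
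\end{proof}

\subsection{Proof of Theorem~\ref{T:reform}}
Give $H$ its standard Hermitian metric, and choose an invariant Hermitian
metric on $M$. Let $\beta^*:H\to M$ be the adjoint of $\beta$, and set
$$
\varphi:H\oplus H\to M,\qquad\varphi(h_1,h_2)=\alpha(h_1)+\beta^*(h_2).
$$
Since $\beta\alpha=0$, the two summands are orthogonal. Thus
$\ker\varphi=\ker\alpha\oplus\ker\beta^*$.

Let $Q$ be the quotient of $\PP(H\oplus H)$ by $SU(d)\x SU(d)$. It is a
compact oriented manifold, fibered over $X\x X$. The center acts on $H$ and on
$M$ by the same character, so $M(1)$ descends to $Q$, and $\varphi$ defines a
section $s$ of it. By \eqref{E:porteous} with $j=1$ and Lemma~\ref{L:chern},
\begin{equation}\label{E:number}
\int_Q\xi\,e(M(1))=\int_{X\x X}c_{2n}(M-2H)=(-1)^n\chi(X)\neq0 .
\end{equation}
So $s$ has a zero. In other words, at some point $(A,B)$ either $\alpha$ is
not injective or $\beta$ is not surjective. By Lemmas~\ref{L:coh}
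and~\ref{L:schur} we get $u(A)=1$. This proves the first assertion.

\medskip

To prove the second, let us describe all the zeros of $s$. We have just seen
that they lie over pairs $(A,B)$ such that $u(A)=1$ and $F(B)$ is isomorphic
to $G(A)$. Conversely, let $u(A)=1$. Then $G(A)$ is semistable by condition
(c), hence stable. So it is isomorphic to $F(B)$ for exactly one orbit of
$B\in Z$. At such a pair both $\ker\alpha$ and $\ker\beta^*$ are
one-dimensional. Thus the zero set of $s$ is a union of projective lines
$\PP(\ker\varphi)$, one for each element of $u^{-1}(1)/U(d)$.

We claim that $s$ is transversal to the zero section along the line attached
to a non-degenerate point. The real dimension of $Q$ exceeds the real rank of
$M$ by $2$. So it is enough to show that a tangent vector killed by the
derivative of $s$ is tangent to the line.

Represent such a vector by a smooth curve $(A(t),B(t),h_1(t),h_2(t))$ along
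which $\varphi(h_1,h_2)=O(t^2)$. By orthogonality, both $\alpha(h_1)$ and
$\beta^*(h_2)$ are $O(t^2)$. The proof of Lemma~\ref{L:coh} now shows that,
modulo $t^2$, the maps $h=h_1$ and $g=h_2^*$ are filtered and satisfy $u_ih=h$
and $gu_i=g$. At least one of them is non-zero at $t=0$, and is therefore
invertible.

It follows that $u(A(t))=1+O(t^2)$, and that $G(A(t))$ and $F(B(t))$ define
the same tangent vector to $X$. By non-degeneracy, $A'(0)$ is tangent to the
$U(d)$-orbit. Since $A\mapsto G(A)$ is equivariant, that tangent vector to $X$
is zero, and so $B'(0)$ is tangent to the orbit as well. Our vector is thus
tangent to a fiber of $Q\to X\x X$. On this fiber $s$ is given by one linear
map $\varphi$, so the vector is tangent to $\PP(\ker\varphi)$. The claim is
proved.

If all points of $u^{-1}(1)$ are non-degenerate, then by compactness there are
finitely many lines. Each contributes $\pm1$ to \eqref{E:number}, since $\xi$
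has degree $1$ on it. This finishes the proof of Theorem~\ref{T:reform}, and
hence of Theorems~\ref{T:main} and~\ref{T:count}. \qed

\section{Proof of the corollaries}

\subsection{Proof of Corollary~\ref{C:sat}}
Set $\lam_1=\mu_1-(k,\dots,k)$ and $\lam_i=\mu_i$ for $i>1$. By the hypothesis
and \S\ref{SS:Z}, the space $Z$ is non-empty. Choose $A\in Z$ as in
Theorem~\ref{T:main}. The nilpotent matrices $R^{(i)}$ in \eqref{E:local} then
vanish.

Put $\widetilde Y=(z-x_1)^kY$. This is a rational matrix function, holomorphic
and invertible on $\CC\setminus\{x_1,\dots,x_m\}$, and
$z^{-k}\widetilde Y\to1$ at $\infty$. Near $x_i$ we have
$$
\widetilde Y=\widetilde P_i(t)\,t^{\widetilde A_i}C_i,
$$
where $\widetilde P_i$ is holomorphic and invertible, and $\widetilde A_i$ is
Hermitian with spectrum $\mu_i$. Let $F_i=C_i^{-1}F(\widetilde A_i)$.

Suppose that a row vector $f(z)$ lies in the kernel of $\rho_x(F)$. For
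$v\in F_i^p$ and $0\leq j<p$ we have $v\in F_i^{j+1}$, so $f^{(j)}(x_i)v=0$.
Thus $f(z)v=O(t^p)$, and $fC_i^{-1}t^{-\widetilde A_i}$ is holomorphic at
$x_i$. Hence $f\widetilde Y^{-1}$ is an entire function. It tends to $0$ at
$\infty$ because $\deg f<k$, so $f=0$. We have shown that $\rho_x(F)$ is
invertible, and therefore $\tau_x\neq0$.

Now let $\gamma(z)=(a_1z+a_2)/(a_3z+a_4)$ be a M\"obius transformation with
all $\gamma(x_i)$ finite. Let $S$ be the automorphism
$f\mapsto(a_3z+a_4)^{k-1}f(\gamma(z))$ of the source of \eqref{E:rho}. The
$j$-th Taylor coefficient of $Sf$ at $x_i$ is a non-zero multiple of the
$j$-th Taylor coefficient of $f$ at $\gamma(x_i)$, plus a linear combination
of the lower ones. Hence
\begin{equation}\label{E:mobius}
\rho_x(F)\circ S=T\circ\rho_{\gamma x}(F),
\end{equation}
where $T$ is block triangular, and its diagonal blocks are non-zero scalars
independent of $F$. So $\tau_{\gamma x}$ is proportional to $\tau_x$. \qed

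\subsection{Proof of Corollary~\ref{C:cyc}}
Choose $k>\nu_1$. We apply Corollary~\ref{C:sat} to the $m+1$ partitions
$$
\mu_0=(k-\nu_d,\dots,k-\nu_1),\qquad\mu_1=\dots=\mu_m=\mu,
$$
and to the points $x_0=0$ and $x_j=\zeta^j$, where
$\zeta=\exp(2\pi\sqrt{-1}/m)$. We obtain a non-zero element $\tau_x$ of
$\on{Hom}_{GL(d)}(V(\mu)^{\ten m},V(\nu))$.

Take $\gamma(z)=\zeta z$ in \eqref{E:mobius}, so that $Sf(z)=f(\zeta z)$. Then
$T$ acts on $(F_i^p)^*$ by $\zeta^{p-1}$. Taking determinants, we get
$\tau_{\zeta x}=\zeta^\delta\tau_x$, where
$$
\delta=d\binom k2-b(\mu_0)-m\,b(\mu)=(k-1)|\nu|-b(\nu)-m\,b(\mu).
$$
Since $|\nu|=m|\mu|$, we have $\delta\equiv-b(\nu)$ modulo $m$.

On the other hand, $\zeta x$ is obtained from $x$ by permuting $x_1,\dots,x_m$
cyclically. A cyclic permutation of $m$ blocks of size $|\mu|$ in the target
of \eqref{E:rho} has sign $\epsilon=(-1)^{(m-1)|\mu|}$. So
$\tau_{\zeta x}=\epsilon\,\sigma(\tau_x)$ for an $m$-cycle $\sigma$. Thus
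$\tau_x$ is an eigenvector of the $m$-cycle $\sigma^{-1}$ with eigenvalue
$\epsilon\,\zeta^{b(\nu)}$. All $m$-cycles are conjugate, so the corollary
follows. \qed

\begin{thebibliography}{KLM}

\bibitem[Be]{Be} P.~Belkale, \emph{Geometric proofs of Horn and saturation
conjectures}, J. Algebraic Geom. {\bf 15} (2006), 133--173.

\bibitem[Bo]{Bo} P.~Boalch, \emph{Stokes matrices, Poisson Lie groups and
Frobenius manifolds}, Invent. Math. {\bf 146} (2001), 479--506.

\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, \emph{On Ginzburg's lagrangian
construction of representations of $GL(n)$}, Math. Res. Lett. {\bf 6} (1999),
195--201.

\bibitem[DW]{DW} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and
saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc.
{\bf 13} (2000), 467--479.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves
and cuspidal rational curves}, Invent. Math. {\bf 74} (1983), 371--418.

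\bibitem[ES]{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{Towards the Chow
ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. {\bf 441}
(1993), 33--44.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Lagrangian construction of the enveloping
algebra $U(sl_n)$}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 312} (1991),
907--912.

\bibitem[KLM]{KLM} M.~Kapovich, B.~Leeb and J.~Millson, \emph{The generalized
triangle inequalities in symmetric spaces and buildings with applications to
algebra}, Mem. Amer. Math. Soc. {\bf 192} (2008), no.~896.

\bibitem[KM]{KM} M.~Kapovich and J.~Millson, \emph{A path model for geodesics
in Euclidean buildings and its applications to representation theory}, Groups
Geom. Dyn. {\bf 2} (2008), 405--480.

\bibitem[KW]{KW} A.~King and C.~Walter, \emph{On Chow rings of fine moduli
spaces of modules}, J. Reine Angew. Math. {\bf 461} (1995), 179--187.

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and
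algebraic geometry}, Princeton University Press, 1984.

\bibitem[Kl]{Kl} A.~Klyachko, \emph{Stable bundles, representation theory and
Hermitian operators}, Selecta Math. (N.S.) {\bf 4} (1998), 419--445.

\bibitem[Kn]{Kn} A.~Knutson, \emph{The symplectic and algebraic geometry of
Horn's problem}, Linear Algebra Appl. {\bf 319} (2000), 61--81.

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of
$GL_n(\CC)$ tensor products I: Proof of the saturation conjecture}, J. Amer.
Math. Soc. {\bf 12} (1999), 1055--1090.

\bibitem[Le]{Le} A.~H.~M.~Levelt, \emph{Hypergeometric functions I--IV},
Indag. Math. {\bf 23} (1961), 361--403.

\bibitem[Ma]{Ma} E.~Markman, \emph{Generators of the cohomology ring of moduli
spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. {\bf 544}
(2002), 61--82.

\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Schubert
calculus and representations of the general linear group}, J. Amer. Math. Soc.
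{\bf 22} (2009), 909--940.

\bibitem[Na]{Na} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras},
Duke Math. J. {\bf 91} (1998), 515--560.

\bibitem[OA]{OA} OpenAI, \emph{Tensor saturation for even spin groups},
preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
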